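# Scaling exponents of a time series determine the degree exponent of its Visibility Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations suggest that a time series with Hurst exponent $H\le 1/2$ has a Visibility Graph (VG) with degree exponent $\gamma\ge2$. We prove this and determine $\gamma$. Consider any series whose increments are stationary, have finite moments of all orders, and satisfy a mild non-degeneracy condition. No Gaussian, Markov or self-similarity assumption is made. If $\zeta(q)$ is the growth exponent of $E|X_n-X_0|^q$, then $\gamma$ is the root of $\zeta(\gamma)=1$. Consequently $\gamma>2$, $\gamma=2$ or $\gamma<2$ exactly when $H<1/2$, $H=1/2$ or $H>1/2$. The possible pairs $(H,\gamma)$ fill the region between the curves $\gamma=3-2H$ and $\gamma=1/H$. Noisy Lévy walks lie on the first curve and Gaussian series on the second. We also find the growth exponent of every moment of the degree distribution as the number of data increases.

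**Highlights**

- The degree exponent solves $\zeta(\gamma)=1$, and $\gamma\ge2$ if and only if $H\le1/2$.
- $\gamma$ lies between $3-2H$ and $1/H$, and every value in between occurs.
- About $k^{\gamma}$ data, at least, are needed to observe a node of degree $k$.

**Keywords:** Visibility Graph, critical exponent, Hurst exponent, structure functions

## 1. Introduction

A time series can be studied as a network by making each datum a node and linking nodes according to a geometric rule. In the Visibility Graph of Lacasa et al. [1], two data are linked when the segment joining them passes above the data in between. Fractal series give degree distributions that resemble a power law $P(k)\sim k^{-\gamma}$, and $\gamma$ is widely used as a descriptor of the series.

The classical descriptor of memory is the Hurst exponent $H$ [2], and several authors have tried to connect the two. For fractional Brownian motion (fBm), Lacasa et al. [3] proposed $\gamma=3-2H$ on heuristic and numerical grounds. Ni et al. [4] fitted $\gamma=3.35-2.87H$. They found little influence of multifractality, but cautioned that the increment distribution might matter. Cádiz et al. [5] simulated ten series of different kinds. They observed $\gamma\ge2$ whenever $H\le1/2$, found no consistent pattern for $H>1/2$, and recommended at least 1000 data. We have found no proof of any of these relations in the literature.

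Here we derive a single law for a broad class of series. It shows that $\gamma$ is determined by the family of structure functions, and that $H$ alone confines $\gamma$ to an explicit interval. The proof rests on two estimates. One bounds the number of links by the range of the series, adapting a counting argument of Aurzada, Guillotin-Plantard and Pène [6] for persistence probabilities. The other shows that each large rise of the series creates many nodes of high degree, and uses the mass transport principle [7].

Section 2 describes the time series. Sections 3 and 4 define the graph and the scaling exponents. Section 5 contains the theorems and their proofs, and Section 6 concludes.

## 2. Time series

Let $(X_n)_{n\in\mathbb Z}$ have strictly stationary, integrable increments $\xi_n=X_n-X_{n-1}$. By the ergodic theorem, $(X_n-X_0)/n$ converges to a drift $v$. Subtracting $X_0+vn$ does not change the VG, so we assume throughout that $X_0=0$ and $v=0$. Then $X_n/n\to0$ almost surely, and also in $L^q$ if $q\ge1$ and $E|\xi_1|^q<\infty$.

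We use two hypotheses.

**(M) Moments.** $E|\xi_1|^r<\infty$ for every $r>0$.

**(I) Innovations.** For every $r>0$ there is $C_r$ such that
$$P(\xi_1>T)\le\lambda\,P(\xi_1>T+1/\lambda)+C_r\lambda^{-r}\tag{1}$$
for all $\lambda\ge1$ and all thresholds $T\in[-\infty,\infty]$ measurable with respect to the past $\sigma(\xi_j:j\le0)$. The same holds for the reversed series $(X_{-n})$.

Hypothesis (I) says that a datum which clears a threshold set by the past has a reasonable chance of clearing it by a margin. Let $a$ and $b$ be the conditional probabilities, given the past, of the two events in (1). Applying (1) to the threshold equal to $T$ on $\{a>\lambda b\}$ and to $+\infty$ elsewhere gives
$$E(a-\lambda b)^+\le C_r\lambda^{-r}.\tag{2}$$

**Lemma 1.** *Suppose that, in each time direction, the next increment is Gaussian conditionally on some $\sigma$-field containing the past. Suppose also that its conditional standard deviation $\sigma$ satisfies $E\sigma^{-r}<\infty$ for all $r$. Then (I) holds.*

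*Proof.* The hazard rate of the standard normal law at $t$ is at most $1+t^+$. So if $\sigma\ge\lambda^{-1/2}$ and the standardized threshold is at most $\lambda^{1/2}$, raising $T$ by $1/\lambda$ divides the conditional probability by at most $e^3$. The remaining cases contribute at most $P(\sigma<\lambda^{-1/2})+e^{-\lambda/2}$. This proves (1) for $\lambda\ge e^3$. Enlarging $C_r$ covers smaller $\lambda$. ∎

The following families will serve as examples. The first four satisfy (M), and they satisfy (I) by Lemma 1.

- **Gaussian series.** The increments are centred Gaussian, with a spectral density $g$ such that $\int\log g>-\infty$. By Kolmogorov's formula [8], the one-step prediction variance is positive in both directions. This covers fBm, white, pink and blue noise, and stationary Ornstein–Uhlenbeck processes driven by Brownian motion or fBm.

- **Noisy signals.** Here $X=f+\varepsilon$, where $f$ is any series with stationary increments satisfying (M), and $\varepsilon$ is independent Gaussian white noise of any positive variance. In Lemma 1, condition on $f$ and on the past noise. A stationary orbit of the logistic map observed with noise is an example.

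- **Random volatility.** Here $\xi_n=e^{\omega_n}\varepsilon_n$, with $\omega$ a stationary Gaussian sequence independent of the Gaussian white noise $\varepsilon$. This includes the discrete multifractal random walk with uncorrelated increments [9].

- **Noisy renewal series.** Divide $\mathbb Z$ into intervals by a stationary renewal process whose gaps have law proportional to $t^{-1-\alpha}$, $t\ge1$, with $\alpha>1$. The length $\tau$ of the interval containing $0$ and the age $u$ of $0$ in it satisfy
$$P(\tau=t,\ u=j)\propto t^{-1-\alpha},\qquad 0\le j<t.\tag{3}$$
In a *Lévy walk* [10], $f$ has slope $\pm1$ on each interval, with independent fair signs. In a *pulse train* with parameter $0<h\le1$, $f$ equals $t^{h-1}\min(j,t-j)$ at age $j$ of an interval of length $t$. Related pulse models appear in [11]. In both cases we observe $f+\varepsilon$.

- **Lévy flights.** The increments are independent, symmetric and $\alpha$-stable, with $1<\alpha<2$. Hypothesis (M) fails. Hypothesis (I) holds because $P(\xi_1>t)/P(\xi_1>t+1)$ is bounded.

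## 3. Visibility Graph

Nodes $i<j$ are linked when
$$\frac{X_l-X_i}{l-i}<\frac{X_j-X_i}{j-i}\qquad\text{for all } i<l<j.\tag{4}$$
The rule is invariant under time reversal and under addition of a linear function.

Let $K\le\infty$ be the degree of node $0$, and let $K_N$ count its links of length at most $N$. We define the critical exponent by
$$\gamma=1+\sup\{p\ge0:\ EK^p<\infty\}\in[1,\infty].\tag{5}$$
If $P(K=k)=k^{-a+o(1)}$ with $a>1$ and $K$ is almost surely finite, then $\gamma=a$. The value $\gamma=\infty$ means that the tail is lighter than every power.

We write $k_1,\dots,k_N$ for the degrees in the VG of the finite sample $X_1,\dots,X_N$.

## 4. Hurst exponent

The scaling exponents of the structure functions [12] and the Hurst exponent are
$$\zeta(q)=\limsup_{n\to\infty}\frac{\log(1+E|X_n|^q)}{\log n}\quad(q>0),\qquad H=\frac{\zeta(2)}2.$$
For fBm, $H$ is the usual parameter. Note that $H$ measures the growth of the series that is fed to the VG, so a stationary series of finite variance has $H=0$. The exponents assigned to coloured noises in [5] describe the growth of their partial sums instead.

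Since $\zeta(1)\le1$, we can define
$$q_*=\sup\{q\ge1:\ \zeta(q)\le1\}\in[1,\infty].$$
Let $R_n=\max_{0\le i,j\le n}|X_i-X_j|$ be the range. Below, $\epsilon>0$ is arbitrary, and constants may depend on $\epsilon$, on the exponents and on the law of the series.

**Lemma 2.** *(i) The ratio $\zeta(q)/q$ is nondecreasing.*

*(ii) Under (M), $\zeta(q)\le q$, and $\zeta(q')\le\zeta(q)+q'-q$ for $q'>q$. Either $q_*$ is the unique root of $\zeta(q)=1$, or $q_*=\infty$ and $\zeta\equiv0$.*

*(iii) If $q\ge1$ and $\zeta(q)<\infty$, then $E|\xi_1|^q<\infty$ and*
$$E(1+R_n)^q\le Cn^{\max(1,\zeta(q))+\epsilon}.\tag{6}$$

*Proof.* Part (i) is Jensen's inequality.

Under (M), $\|X_n\|_r\le n\|\xi_1\|_r$ for all $r\ge1$. Hence $\zeta(q)\le q$, and the event $|X_n|>n^{1+\epsilon}$ contributes $o(1)$ to every moment. Therefore
$$E|X_n|^{q'}\le n^{(1+\epsilon)(q'-q)}E|X_n|^q+o(1).$$
This gives the second inequality in (ii). So $\zeta$ is continuous, and the last assertion of (ii) follows from (i).

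For (iii), $\xi_{n+1}=X_{n+1}-X_n$ lies in $L^q$ for large $n$. By binary expansion, each $X_j$ with $0\le j\le2^m$ is a sum of increments over dyadic blocks, at most one block of each size. Thus
$$\|R_{2^m}\|_q\le2\sum_{l=0}^m\big(2^{m-l}E|X_{2^l}|^q\big)^{1/q},$$
which implies (6). ∎

## 5. Results

### 5.1. Dependence on the number of data

We begin with the two estimates. Let $V_n$ be the number of nodes in $(n,2n]$ linked to $0$. The right degree of node $0$ is $1+\sum_{m\ge0}V_{2^m}$, and the left degree is the same quantity for the reversed series.

**Lemma 3 (upper estimate).** *Assume (I). For $n,\lambda\ge1$ and $p,r>0$,*
$$P\big(V_n>16\lambda^2(1+R_{2n})\big)\le Cn\lambda^{-r},\tag{7}$$
$$P(V_n\ge1)\le Cn^{\epsilon-1}E(1+R_{3n}),\tag{8}$$
$$EV_n^p\le Cn^{\epsilon}\Big(n^{-1}E(1+R_{3n})^{p+1}+E\big[|\xi_1|^p;V_n\ge1\big]\Big).\tag{9}$$

*Proof. Step 1: a node has few links unless the range is large.* Put $s_j=\max_{1\le l\le j}X_l/l$. For $n<j\le2n$ define
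$$F_j=\{X_j>js_{j-1}\},\qquad G_j=\{X_j>js_{j-1}+1/\lambda\}.$$
By (4), $V_n=\sum1_{F_j}$. On $G_j$ the slope $s_j$ exceeds $s_{j-1}$ by more than $1/(2n\lambda)$. Since $s_{2n}-s_n\le2R_{2n}/n$, we get
$$\sum1_{G_j}\le4\lambda R_{2n}.$$

Let $a_j$ and $b_j$ be the probabilities of $F_j$ and $G_j$ given $\sigma(\xi_l:l<j)$. We have $1+(e-1)a\le e^{2a}$ and $1-(1-e^{-1})b\le e^{-b/2}$. Successive conditioning therefore shows that $\exp\sum(1_{F_j}-2a_j)$ and $\exp\sum(b_j/2-1_{G_j})$ have mean at most $1$.

By Markov's inequality and (2), outside an event of probability at most $2e^{-\lambda}+C_rn\lambda^{-r}$,
$$V_n\le2\sum a_j+\lambda,\qquad\sum a_j\le\lambda\sum b_j+1,\qquad\sum b_j\le2\sum1_{G_j}+2\lambda.$$
These bounds give $V_n\le16\lambda^2R_{2n}+4\lambda^2+\lambda+2$, which proves (7).

*Step 2: few nodes have long links.* By (4), $V_n\ge1$ exactly when $X_0-X_1>T$, where
$$T=\min_{n<j\le2n}\ \max_{0<l<j}\frac{j(X_l-X_1)-l(X_j-X_1)}{j-l}.$$
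This threshold depends only on $\xi_2,\dots,\xi_{2n}$, so (2) applies to it in reversed time.

Call node $i$ *exposed* if it would still be linked to a node in $(i+n,i+2n]$ after lowering $X_i$ by $1/\lambda$. Node $0$ is exposed exactly when $X_0-X_1>T+1/\lambda$. If $0\le i<n$ is exposed, the slope of such a link is at most $(R_{3n}+1)/n$. Hence
$$X_l\le X_i-\frac1\lambda+(l-i)\frac{R_{3n}+1}{n}\qquad(i<l\le i+n).$$
Suppose there are $m\ge1$ exposed nodes in $[0,n)$. Summing this inequality over consecutive ones gives $-R_{3n}\le-(m-1)/\lambda+R_{3n}+1$. Thus $m\le2\lambda(1+R_{3n})$. This count is a tilted version of the one in [6].

Let $W_i$ be the minimum of $n$ and $1+\max_{i<l,l'\le i+2n}|X_l-X_{l'}|$. Then $W_0$ depends only on $\xi_2,\dots,\xi_{2n}$, and $W_i\le1+R_{3n}$ for $0\le i<n$. Using (2) and then averaging over $i$ by stationarity, we obtain for $p\ge0$
$$\begin{aligned}E[W_0^p;V_n\ge1]&\le\lambda E[W_0^p;\ 0\text{ exposed}]+C_rn^p\lambda^{-r}\\&\le\frac{2\lambda^2}{n}E(1+R_{3n})^{p+1}+C_rn^p\lambda^{-r}.\end{aligned}\tag{10}$$

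*Step 3.* Take $\lambda=n^{\epsilon/(2p+2)}$ and $r$ large. The case $p=0$ of (10) gives (8). We always have $V_n\le n$, and outside the event in (7) we also have $V_n\le16\lambda^2(W_0+|\xi_1|)$. Together with (7) and (10), this gives (9). ∎

The opposite estimate does not use (I).

**Lemma 4 (lower estimate).** *Let $n\ge2$ and $N\ge2n$ be integers, and let $L,k\ge1$ be real. Put $J=6\lceil\log_2n\rceil+6$, $A=4JL$ and $\rho=E[|\xi_1|;|\xi_1|>L]$. Then*
$$P(|X_n|\ge Ak)\le\frac nk\,P(K_{N+n}\ge k)+4n\rho+P\Big(|X_N|>\frac{AkN}{4n}\Big).\tag{11}$$
*Under (M), for $p>0$ and $q=p+1$,*
$$E|X_n|^q\le Cn^{1+\epsilon}\,EK_{N+n}^p+(4n/N)^qE|X_N|^q,\tag{12}$$
*with $C$ independent of $n$ and $N$.*

*Proof.* Set $D=Ak$, $s=D/(2n)$ and $\delta=D/(2J)=2Lk$. The tilted series $Y_j=X_j-sj$ has the same VG as $X$. Consider the event
$$\mathcal E=\Big\{X_n\ge D,\quad\max_{1\le j\le n}|\xi_j|\le L,\quad-X_{-N}\le sN/2\Big\}.$$
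In bounding $P(\mathcal E)$ we may assume $s\le L/2$, since otherwise $\mathcal E$ is empty.

*Step 1: good levels.* On $\mathcal E$ the tilted series has a valley: $Y_0=0$, while $Y_{-N}\ge D/2$ and $Y_n\ge D/2$. For $0\le y<D/2$ define its two banks
$$i(y)=\max\{j\le-1:Y_j>y\}\ge-N,\qquad t(y)=\min\{j\ge1:Y_j>y\}\le n.$$
We have $Y_j\le y$ for $i(y)<j<t(y)$.

Call $a\in\{0,\dots,J-4\}$ *good* if $t((a+3)\delta)\le2t(a\delta)$. The function $t$ is nondecreasing with values in $[1,n]$. So each residue class modulo $3$ contains at most $\log_2n$ indices that are not good, and at least $J/2$ indices are good.

Call a level $y$ good if $y\in(a\delta,(a+1)\delta)$ for a good $a$. The good levels have Lebesgue measure at least $D/4$.

*Step 2: the left bank of a good level has high degree or a large drop.* Let $B_i$ be the event that either $Y_i-Y_{i+1}>\delta$, or node $i$ has at least $k$ links of length at most $N+n$. We claim that $B_{i(y)}$ occurs for every good $y$.

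Write $i=i(y)$, $t=t(y)$ and $t'=t((a+3)\delta)$, and suppose $Y_i-Y_{i+1}\le\delta$. Then $y<Y_i<(a+2)\delta$. Consider the running maximum
$$v_j=\max\Big(0,\ \max_{i<l\le j}\frac{Y_l-Y_i}{l-i}\Big).$$
It satisfies $v_{t-1}=0$ and $v_{t'}>\delta/(t'-i)$.

Whenever $t\le j\le t'$ and $v_j>v_{j-1}$, node $j$ is linked to $i$. For such $j$,
$$(j-i)v_j=Y_j-Y_i\le L+Y_{j-1}-Y_i\le L+(j-i)v_{j-1}.$$
Each increase is therefore at most $L/(t-i)$. Because $a$ is good and $i<0$, we have $t'-i\le2(t-i)$. Hence there are at least $\delta/(2L)=k$ increases, which proves the claim.

*Step 3: mass transport.* Repeat the construction on every block $[b,b+n]$ with $b\in n\mathbb Z$, now recording levels as absolute heights of $Y$. Let $\mu(b,i)$ be the measure of the good levels of block $b$ whose left bank is $i$. Set it to zero if the shifted event $\mathcal E$ fails.

A level $y$ with left bank $i$ lies in $[Y_{i+1},Y_i)$. Its right bank is the first $j>i$ with $Y_j>y$, and this index lies in $(b,b+n]$. So the pair $(i,y)$ determines $b$. By Step 2,
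$$\sum_b\mu(b,i)\le(Y_i-Y_{i+1})^+1_{B_i}.$$
Stationarity gives $E\mu(b,i)=E\mu(0,i-b)$. Therefore
$$\frac D4P(\mathcal E)\le\sum_{i\in\mathbb Z}E\mu(0,i)=\sum_{i=0}^{n-1}\sum_bE\mu(b,i)\le nE[(s-\xi_1)^+;B_0].$$

If $|\xi_1|\le L$, then $s-\xi_1<2L\le\delta$. If $|\xi_1|>L$, then $s-\xi_1\le2|\xi_1|$. The last expectation is thus at most $2L\,P(K_{N+n}\ge k)+2\rho$. Since $J\ge12$,
$$P(\mathcal E)\le\frac n{2k}P(K_{N+n}\ge k)+n\rho.$$
As $-X_{-N}$ has the law of $X_N$, we also have
$$P(X_n\ge D)\le P(\mathcal E)+n\rho+P(X_N>sN/2).$$
Adding the same bound for the reversed series proves (11).

*Step 4: moments.* Take $L=n^{\epsilon/(2q)}$. Then $A^q\le Cn^\epsilon$, and by (M) $\rho$ decays faster than every power of $n$. Write
$$E|X_n|^q=A^q\int_0^\infty qk^{q-1}P(|X_n|\ge Ak)\,dk.$$
The range $k\le1$ contributes at most $A^q$. The range $k\ge n$ contributes $O(1)$, by (M) and Markov's inequality. On $1\le k\le n$, the three terms of (11) contribute at most
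$$\frac qpA^qn\,EK_{N+n}^p,\qquad4A^qn^{q+1}\rho=O(1),\qquad(4n/N)^qE|X_N|^q.$$
Since $K_{N+n}\ge2$, this proves (12). ∎

**Theorem 1 (finite samples).** *Assume (M) and (I).*

*(a) If $H<1$, then for every $p>0$,*
$$\limsup_{N\to\infty}\frac{\log E\big[\frac1N\sum_{i=1}^Nk_i^p\big]}{\log N}=\max\big(0,\ \zeta(p+1)-1\big).$$
*In particular, the mean degree has growth exponent $\max(0,2H-1)$.*

*(b) For every $\epsilon>0$, $\max_ik_i\le N^{1/q_*+\epsilon}$ with probability tending to one.*

*Proof.* (a) Considering the middle third of the sample shows that the expectation lies between $\frac13EK_{\lfloor N/3\rfloor}^p$ and $EK_N^p$. It therefore suffices to compute
$$\kappa=\limsup_{N\to\infty}\frac{\log EK_N^p}{\log N}\ge0.$$
Put $q=p+1$. The variable $K_N$ is at most $2$ plus a sum of $O(\log N)$ terms, each a $V_n$ with $n\le N$ or its mirror image. So (9) and (6) give $\kappa\le\max(0,\zeta(q)-1)$.

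For the reverse inequality we may assume $\zeta(q)>1$. Since $H<1$, Lemma 2 gives $\zeta(q)<q$. Taking $N=\lceil n^{1+\theta}\rceil$ with $\theta>0$ in (12) yields
$$\zeta(q)\le\max\big(1+(1+\theta)\kappa,\ \ \zeta(q)-\theta(q-\zeta(q))\big).$$
The second entry is smaller than $\zeta(q)$, so $\zeta(q)\le1+(1+\theta)\kappa$. Now let $\theta\to0$.

(b) Apply (7) with $\lambda=N^\epsilon$ at every node of the sample, for every dyadic $n\le N$ and in both directions. With probability tending to one, all degrees are at most $CN^{2\epsilon}(1+R)\log N$, where $R$ is the range over $[-2N,3N]$. If $q\ge1$ and $\zeta(q)\le1$, then (6) and Markov's inequality give $R\le N^{1/q+2\epsilon}$ with probability tending to one. Since $\epsilon$ is arbitrary and $1/q$ can be taken arbitrarily close to $1/q_*$, the claim follows. ∎

### 5.2. The critical exponent

**Theorem 2 (main result).** *Under (I), $\gamma\ge q_*$. Under (M), $\gamma\le q_*$. Under both hypotheses, $\gamma$ is therefore the unique solution of*
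$$\boxed{\zeta(\gamma)=1}$$
*unless $\zeta\equiv0$, in which case $\gamma=\infty$.*

*Proof.* Assume (I), and let $1<p+1<q$ with $\zeta(q)\le1$. By (6), $\|1+R_{3n}\|_q\le Cn^{1/q+\epsilon}$. The first term in (9) is then at most $Cn^{(p+1)/q-1+O(\epsilon)}$.

By (8), $P(V_n\ge1)\le Cn^{1/q-1+2\epsilon}$. By Hölder's inequality,
$$E[|\xi_1|^p;V_n\ge1]\le\|\xi_1\|_q^p\,P(V_n\ge1)^{1-p/q}.$$
For small $\epsilon$ these bounds give $EV_n^p\le Cn^{-c}$ with $c>0$.

Sum over dyadic $n$ and over both directions, using Minkowski's inequality if $p\ge1$ and subadditivity if $p<1$. This gives $EK^p<\infty$, and so $\gamma\ge q_*$.

Now assume (M), and let $p>0$ with $EK^p<\infty$. Let $N\to\infty$ in (12). The last term vanishes because $X_N/N\to0$ in $L^q$. Hence $E|X_n|^{p+1}\le Cn^{1+\epsilon}$, so $\zeta(p+1)\le1$. This proves $\gamma\le q_*$. The final statement follows from Lemma 2(ii). ∎

Definition (5) allows an irregular tail. The following criterion gives a power law at every large $k$.

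**Proposition 1.** *Assume (M), (I) and $\gamma<\infty$. Suppose there is $h>0$ such that, for every $\epsilon>0$ and all large $n$,*
$$P(|X_n|\ge n^{h-\epsilon})\ge n^{1-\gamma h-\epsilon}.\tag{13}$$
*Then $P(K\ge k)=k^{1-\gamma+o(1)}$.*

*Proof.* The upper bound follows from (5) and Markov's inequality. For the lower bound, let $N\to\infty$ in (11), with $0<\epsilon<h/3$, $n=\lceil k^{1/(h-3\epsilon)}\rceil$ and $L=n^\epsilon$. For large $k$ we have $Ak\le n^{h-\epsilon}$, and $n\rho$ decays faster than every power. Thus $P(K\ge k)\ge\frac12kn^{-\gamma h-\epsilon}$. Let $\epsilon\to0$. ∎

We now read Theorem 2 in the three ranges of $H$. Lemma 2 gives, under (M) and for $q<q'$,
$$\frac{q'}q\,\zeta(q)\le\zeta(q')\le\zeta(q)+q'-q.\tag{14}$$

#### 5.2.1. Series with $H<1/2$

Assume (M) and (I). Since $\zeta(2)<1$ and $\zeta$ is continuous, $\gamma>2$. If $\gamma$ is finite, (14) with $(q,q')=(2,\gamma)$ gives $\gamma H\le1\le2H+\gamma-2$. If $\gamma=\infty$, then $H=0$. With the convention $1/0=\infty$,
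$$2<3-2H\le\gamma\le1/H.\tag{15}$$

The weaker implication $H\le1/2\Rightarrow\gamma\ge2$, observed in [5], needs only (I). Indeed, $\zeta(2)\le1$ means that $q_*\ge2$.

Some hypothesis like (I) is necessary. On the renewal intervals of Section 2, with $\alpha<2$, take the noise-free series equal to $(j/t)^2$ at age $j$ of an interval of length $t$. It is bounded, so (M) holds and $H=0$. By strict convexity each interval is a clique. Hence $K\ge\tau-1$, and (3) gives $\gamma\le\alpha<2$.

#### 5.2.2. Series with $H=1/2$

Under (M) and (I), $\zeta(2)=1$ gives $\gamma=2$ exactly.

This applies to every random volatility model of Section 2, whatever the correlations of $\omega$, because $EX_n^2$ is proportional to $n$. These models also have $EX_n^4\le Cn^2$, so the Paley–Zygmund inequality gives (13) with $h=1/2$. The conclusion is consistent with the weak effect of multifractality reported in [4].

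Lévy flights, which are placed in this group in [5], also have $\gamma=2$. Almost surely, exactly one cyclic shift of $(\xi_1,\dots,\xi_j)$ produces a path lying strictly below its chord [13]. So nodes $0$ and $j$ are linked with probability $1/j$. This gives $EK=\infty$ and $EV_n\le1$.

For $1<q<\alpha$ we have $\zeta(q)=q/\alpha<1$, so (6) and (8) give $P(V_n\ge1)\le Cn^{-c}$ with $c>0$. For $p<1$, Hölder's inequality then gives
$$EV_n^p\le(EV_n)^pP(V_n\ge1)^{1-p}\le Cn^{-c(1-p)}.$$
Hence $EK^p<\infty$ for all $p<1$, and $\gamma=2$. Since $q_*=\alpha<2$ here, (M) cannot be dropped from Theorem 2.

#### 5.2.3. Series with $H>1/2$

Under (M), $\zeta(2)>1$ gives $q_*<2$. Then (14) with $(q,q')=(q_*,2)$ gives $2/q_*\le2H\le3-q_*$. With (I) as well,
$$1/H\le\gamma\le3-2H<2.\tag{16}$$
The upper bound needs only (M). In particular, under (M) a persistent series always has infinite mean degree.

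### 5.3. Relation between $\gamma$ and $H$

The bounds (15) and (16) are the only constraints linking the two exponents.

**Theorem 3.** *Let $0\le H<1$. There is a series satisfying (M) and (I) with exponents $(H,\gamma)$ if and only if $\gamma$ lies between $3-2H$ and $1/H$, endpoints included. Gaussian series have $\gamma=1/H$. Noisy Lévy walks with $1<\alpha<2$ have $\gamma=\alpha=3-2H$.*

*Proof.* Necessity was shown in Section 5.2.

*Gaussian series.* All moments are determined by the variance, so $\zeta(q)=qH$ and $\gamma=1/H$. White noise and fBm realize this whole curve, including the point $(1/2,2)$.

*Pulse trains.* Adding white noise does not change $\zeta$, so we compute it for $f$. The increments of $f$ are bounded by $1$.

Let $\psi(t)=t^{h-1}\min(t,n)$, and let $\tau'$ be the length of the interval containing $n$. We claim that
$$|f_n-f_0|\le\psi(\tau)+\psi(\tau').$$
If $0$ and $n$ lie in the same interval, this follows from the slope of the pulse. Otherwise, each lies within distance $n$ of an end of its own interval, where the pulse vanishes. By (3), for $n\ge2$,
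$$E|f_n-f_0|^q\le C\sum_{t\le n}t^{qh-\alpha}+Cn^q\sum_{t>n}t^{q(h-1)-\alpha}\le Cn^{\max(0,\,qh+1-\alpha)}\log n.$$
In particular the drift is zero.

Conversely, the event
$$\mathcal G_n=\{4n\le\tau\le8n,\ u\le n\}$$
has probability at least $cn^{1-\alpha}$ by (3). On this event $f_n-f_0=n\tau^{h-1}\ge n^h/8$. Therefore $\zeta(q)=\max(0,qh+1-\alpha)$, and Theorem 2 gives $\gamma=\alpha/h$.

Now take any admissible pair with $\gamma\ne1/H$, and set
$$h=\frac{1-2H}{\gamma-2},\qquad\alpha=h\gamma.$$
By (15) or (16), $0<h\le1$ and $\alpha-1=2(1-\gamma H)/(\gamma-2)>0$. Moreover $2h+1-\alpha=2H$. This pulse train has the required exponents.

*Lévy walks.* Their moment spectrum is known [10]; we derive the part we need. On $\mathcal G_n$ we have $|f_n-f_0|=n$, so $\zeta(q)\ge q+1-\alpha$.

Let $\ell_1,\ell_2,\dots$ be the lengths of the pieces into which the renewal intervals cut $\{0,\dots,n-1\}$. For $1\le q<\alpha$, averaging first over the signs gives
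$$E|f_n-f_0|^q\le E\Big(\sum\ell_m^2\Big)^{q/2}\le E\sum\ell_m^q\le nE\tau^{q-1}\le Cn.$$
So the drift is zero, and $\zeta(\alpha)\le1$ by continuity. With Lemma 2(ii), this gives $\zeta(q)=q+1-\alpha$ for $q\ge\alpha$. Hence $\gamma=\alpha$ and $2H=3-\alpha$. ∎

Condition (13) holds for fBm with $h=H$. The event $\mathcal G_n$ verifies it for pulse trains, and for Lévy walks with $h=1$. All these series therefore have $P(K\ge k)=k^{1-\gamma+o(1)}$. Table 1 collects the exponents.

| Time series | $H$ | $\gamma$ |
|---|---|---|
| White, pink or blue noise | $0$ | $\infty$ |
| Stationary Ornstein–Uhlenbeck process | $0$ | $\infty$ |
| Logistic map with observational noise | $0$ | $\infty$ |
| Fractional Brownian motion | $H$ | $1/H$ |
| Random volatility | $1/2$ | $2$ |
| Noisy Lévy walk, $1<\alpha<2$ | $(3-\alpha)/2$ | $\alpha=3-2H$ |
| Noisy pulse train | $\max\big(0,\,h+\frac{1-\alpha}2\big)$ | $\alpha/h$ |
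| Lévy flight, $1<\alpha<2$ | infinite variance | $2$ |

*Table 1. Exact exponents, with $H$ defined as in Section 4.*

### 5.4. Comparison with earlier estimates

The formula $\gamma=3-2H$ of [3] is one boundary of the admissible region. It is exact for noisy Lévy walks, but for fBm it is the tail exponent only at $H=1/2$. The heuristic in [3] identifies a node's degree with the length of the basin it overlooks. By (7), the degree is instead limited by the vertical range of that basin, which for fBm is much smaller than its length.

The fitted values in [5] also differ from Table 1. For fBm with $H=0.2$ and $H=0.8$ they are $2.66$ and $1.49$, whereas the tail exponents are $5$ and $1.25$. Those fits use maximum likelihood with a small lower cutoff $k_{\min}$, and so they estimate a different quantity.

To identify it, suppose that the increments are ergodic, $\gamma>1$ and $P(K\ge k_{\min})>0$. For $m<i\le N-m$, the degree $k_i$ lies between the number of links of $i$ of length at most $m$ and its degree in the infinite graph. Apply the ergodic theorem to the nondecreasing functions $1_{\{k\ge k_{\min}\}}$ and $\log^+(k/(k_{\min}-\frac12))$, and let $m\to\infty$. The estimator then converges almost surely to
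$$1+\Big(E\Big[\log\frac{K}{k_{\min}-\frac12}\ \Big|\ K\ge k_{\min}\Big]\Big)^{-1}.$$
This number is finite even when $\gamma=\infty$. A fit that stabilizes near 1000 data therefore need not have stabilized at the tail exponent. Pink noise, the exceptional case in [5], has $EX_n^2=O(\log n)$. It belongs with the other noises at $H=0$ and has no power-law tail.

Finally, no fixed number of data suffices for all series. Add $a$ times an independent fBm to Gaussian white noise. The result has $\gamma=1/H$ for every $a>0$. Yet for fixed $N$, the law of its first $N$ data converges in total variation, as $a\to0$, to that of white noise, which has $\gamma=\infty$.

## 6. Conclusions

We have related the degree tail of the Visibility Graph to the structure functions of the series, for all series with stationary increments satisfying (M) and (I).

First, the sample moments of the degree grow with exponent $\max(0,\zeta(p+1)-1)$ when $H<1$. A sample of length $N$ typically contains no degree above $N^{1/\gamma+o(1)}$, which limits how much of the tail a given record can show.

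Second, the critical exponent solves $\zeta(\gamma)=1$. This proves the implication $H\le1/2\Rightarrow\gamma\ge2$ observed in [5]. It also proves the converse, which settles the persistent case.

Third, the admissible pairs $(H,\gamma)$ are exactly those between $\gamma=3-2H$ and $\gamma=1/H$. Thus $\gamma$ identifies the sign of $H-1/2$, but recovering $H$ itself requires further information about the series.

These are statements about asymptotic exponents. They give neither the prefactor of the tail nor the degree at which the asymptotic regime begins. The equality $\zeta(\gamma)=1$ is not established for the noise-free logistic map, which violates (I), and Lévy flights with $\alpha\le1$ are not covered.
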